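\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\en}{\mathsf e}
\newcommand{\p}{\partial}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\Ju}{\widehat{J_u}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[The Neumann condition for limits of critical points]{The Neumann condition and partial regularity for limits of critical points of the two-dimensional Ambrosio-Tortorelli functional}
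\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Babadjian, Rakovsky and Rodiac proved that planar critical points of the Ambrosio-Tortorelli functional, with bounded energy and convergent phase-field energy, tend to a function $u$ which is critical for the inner variations of the Mumford-Shah functional. They asked whether $u$ also satisfies the Neumann condition on the crack. Under the same assumptions, we prove that it does, up to the boundary, outside a compact set of zero length. Away from this set, $u$ is critical for the outer variations, the elastic energy converges, and the interior crack is a smooth curve. If the singular set is countable, then $u$ is a critical point of the Mumford-Shah functional and the whole energy converges. The interior result holds under the energy bound alone, near almost every jump point of multiplicity less than two.
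\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded open set and $g$ a Dirichlet datum. The Mumford-Shah energy, which is used in image segmentation and in antiplane brittle fracture, is
$$MS(u)=\int_\Omega|\nabla u|^2\,dx+\HH^1(\Ju),\qquad \Ju=J_u\cup(\p\Omega\cap\{u\neq g\}),\qquad u\in SBV^2(\Omega).$$
Ambrosio and Tortorelli \cite{AT} approximated it, in the sense of $\Gamma$-convergence, by
$$AT_\e(u,v)=\int_\Omega(\eta_\e+v^2)|\nabla u|^2\,dx+\int_\Omega\Big(\e|\nabla v|^2+\frac{(1-v)^2}{4\e}\Big)dx,\qquad 0<\eta_\e\ll\e .$$
The first integral is the elastic energy and the second is the phase-field energy. $\Gamma$-convergence describes minimizers. As $AT_\e$ is not convex, numerical schemes only provide critical points, and one would like to know whether their limits are critical for $MS$. This involves two conditions. Inner variations express the balance of forces on the crack. Outer variations express the Neumann condition, which says that the crack transmits no stress.

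In dimension one, this was studied by Francfort, Le and Serfaty \cite{FLS}. In any dimension, Babadjian, Millot and Rodiac \cite{BMR} obtained the first condition when $AT_\e(u_\e,v_\e)\to MS(u)$. In the plane, Babadjian, Rakovsky and Rodiac \cite[Theorem 2.1]{BRR} showed that the convergence of the phase-field energy is enough. Both papers leave the Neumann condition open. In \cite{BRR} the elastic energy may also have a defect measure along the crack, formally equal to the jump of $u$ times the transmitted stress.

In this article we keep the assumptions of \cite{BRR}. We prove the Neumann condition, and we rule out the defect measure, outside a compact $\HH^1$-negligible set. The difficulty is that a crack with many tiny holes can have almost the length of a full crack and still transmit stress. Such holes must be excluded at all scales between $\e$ and $1$, so that a regularity theorem is needed. The regularity theory of $MS$ (see \cite{AFP,David} and the recent preprint \cite{Dea}) relies on comparison with competitors, which is not available here. Nor do we have the monotonicity formula used for the Allen-Cahn equation in \cite{HT}. In this respect the problem is closer to the planar Allen-Cahn systems of \cite{Bet,DFWW}.

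\subsection*{Notation}
We follow \cite{AFP} for $BV$ functions. We write $z=x_1+ix_2$, $\bar x=(x_1,-x_2)$, $e_2=(0,1)$ and $Q_r=(-r,r)^2$. The outer normal to $\p\Omega$ is $\nu$. The blow-ups of a measure $\mu$ at $x$ are the measures $\mu(x+r\,\cdot)/r$, as $r\to0$. A set $J$ has an approximate tangent line $L$ at $x$ if the blow-ups of $\HH^1\res J$ converge to $\HH^1\res L$. Subsequences are not relabeled, and the index of a sequence is often dropped.

\section{Formulation of the problem and statements of the main results}

As in \cite{BRR}, $\p\Omega$ is of class $\mathcal C^{2,1}$, $g\in\mathcal C^{2,\alpha}(\p\Omega)$ is extended to a $\mathcal C^2$ function on $\R^2$, and $\eta_\e/\e\to0$. We consider critical points of $AT_\e$, that is, solutions of
\begin{equation}\label{sys}
\dive\big((\eta_\e+v_\e^2)\nabla u_\e\big)=0,\qquad -\e\Delta v_\e+\frac{v_\e-1}{4\e}+v_\e|\nabla u_\e|^2=0\quad\text{in }\Omega,
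\end{equation}
with $(u_\e,v_\e)=(g,1)$ on $\p\Omega$. We always assume that
\begin{equation}\label{bound}
\sup_\e AT_\e(u_\e,v_\e)<\infty .
\end{equation}
We use the following facts from \cite{BMR} and \cite[Section 3]{BRR}. The solutions are smooth in $\Omega$ and $\mathcal C^{2,\alpha}$ in $\overline\Omega$, with $0\le v_\e\le1$ and $|u_\e|\le\|g\|_\infty$. Along a subsequence, $u_\e\to u\in SBV^2(\Omega)$ in $L^2$, $\sqrt{\eta_\e+v_\e^2}\,\nabla u_\e\wto\nabla u$ in $L^2$, and $\dive(\nabla u)=0$. Moreover,
\begin{equation}\label{bdry}
\sup_\e\int_{\p\Omega}\big(|\nabla u_\e|^2+\e|\nabla v_\e|^2\big)d\HH^1<\infty,\qquad \p_\nu u_\e\wto\nabla u\cdot\nu\ \text{ in }L^2(\p\Omega).
\end{equation}
Let $\mu$ be the weak$^\star$ limit of $(1-v_\e)^2/(2\e)$ in $\mathcal M(\overline\Omega)$. Under the assumption of \cite{BRR},
\begin{equation}\label{cv}
\int_\Omega\Big(\e|\nabla v_\e|^2+\frac{(1-v_\e)^2}{4\e}\Big)dx\to\HH^1(\Ju),
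\end{equation}
one has $\mu=\HH^1\res\Ju$, by \cite[Propositions 3.1 and 3.2]{BRR}.

\begin{definition}
A function $\phi\in SBV^2(\Omega)$ is \emph{admissible} if its extension by zero has its jump set in $\Ju$, up to an $\HH^1$-negligible set. We say that $u$ is \emph{critical for the outer variations} if, for all admissible $\phi$,
\begin{equation}\label{outer}
\int_\Omega\nabla u\cdot\nabla\phi\,dx=0 .
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{bound} and \eqref{cv}, and let $K$ be the support of $\HH^1\res\Ju$. Then $\HH^1(K\setminus\Ju)=0$, $u$ is harmonic in $\Omega\setminus K$, and there is a compact set $S\subset K$ with $\HH^1(S)=0$ such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item The set $R=(K\cap\Omega)\setminus S$ consists exactly of the points of $J_u$ where $J_u$ has an approximate tangent line. It is locally a $\mathcal C^\infty$ curve, $u$ is smooth up to each side of it, and
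\begin{equation}\label{EL}
\p_{\nu_u}u^+=\p_{\nu_u}u^-=0,\qquad \dive_R\nu_u=|\nabla u^+|^2-|\nabla u^-|^2\quad\text{on }R .
\end{equation}
\item $\nabla u\cdot\nu=0$ holds $\HH^1$-a.e.\ on $\Ju\cap\p\Omega$.
\item Identity \eqref{outer} holds for every admissible $\phi$ which vanishes near $S$.
\item $\sqrt{\eta_\e+v_\e^2}\,\nabla u_\e\to\nabla u$ strongly in $L^2(\Omega\setminus V)$, for every neighborhood $V$ of $S$.
\item Suppose that $S\cap\Omega$ is countable. More generally, suppose that it is the union of a countable set and of an $\HH^{1/2}$-negligible set at whose points $J_u$ has finite upper $1$-density. Then \eqref{outer} holds for all admissible $\phi$, and $AT_\e(u_\e,v_\e)\to MS(u)$.
\end{enumerate}
\end{theorem}

In case (v), it follows from \cite[Theorem 2.1]{BRR} that $u$ is a critical point of $MS$ for both kinds of variations. The interior statements do not need \eqref{cv}.

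\begin{theorem}\label{local}
Assume only \eqref{bound}. Let $x_0\in J_u$ be a point where the blow-ups of $\mu$ converge to $\theta\HH^1\res L$, for some line $L$ and some $\theta<2$. Then, in a neighborhood of $x_0$, the set $J_u$ is a $\mathcal C^\infty$ curve on which \eqref{EL} holds, $\mu=\HH^1\res J_u$, and $\sqrt{\eta_\e+v_\e^2}\,\nabla u_\e\to\nabla u$ strongly in $L^2$.
\end{theorem}

This applies at $\HH^1$-almost every point of $J_u$ where $\mu$ has density less than $2$. We do not know whether $S$ can always be ignored in (iii) and (iv). The question of \cite{BRR} is therefore answered outside $S$ in general, and completely in case (v).

\medskip
Let us describe the proof. The stress-energy tensor derives from a subharmonic Airy function $\Phi$. This is a diffuse form of L\'eger's formula \cite{Leg}; a similar potential appears for Allen-Cahn systems in \cite{Smy}. In Section \ref{sec:prel} we use $\Phi$ to take limits at any scale, with no bound on the elastic energy. In Section \ref{sec:flat} we show that a straight crack of multiplicity less than $2$ has multiplicity $1$.

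The main step is an excess decay in the spirit of Allard \cite{All}, proved in Section \ref{sec:decay}. It comes from two opposite signs. Across a large jump, the stress can flow in one direction only, and stationarity then forbids any concentration of excess length. On the other hand, a crack which separates two sides has no deficit of length. Together, these facts prevent the transmitted stress from concentrating, and hence exclude holes. Section \ref{sec:bdry} treats the boundary, and Section \ref{sec:proof} concludes.

\section{Preliminary results}\label{sec:prel}

A \emph{solution} in an open set is a smooth pair $(u,v)$ with $0\le v\le1$ which solves \eqref{sys} for some $\e>0$ and $\eta\in(0,1]$, and is such that $\kappa:=\sqrt{\eta/\e}\,\osc u\le1$. We set
$$w=1-v,\quad a=\eta+v^2,\quad m=\frac{w^2}{2\e},\quad p=\e|\nabla v|^2+\frac{w^2}{4\e},\quad \en=a|\nabla u|^2+p,\quad Z=\{v\le\tfrac12\}.$$
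The second equation reads
\begin{equation}\label{eqw}
-\e\Delta w+\frac w{4\e}=v|\nabla u|^2 .
\end{equation}
For $\beta$ bounded, Lipschitz and nondecreasing, the first equation gives
\begin{equation}\label{band}
\dive\big(\beta(u)\,a\nabla u\big)=\beta'(u)\,a|\nabla u|^2\ge0 .
\end{equation}
The rescaled pair $(r^{-1/2}u(x_0+r\,\cdot),v(x_0+r\,\cdot))$ is a solution with parameters $\e/r$, $\eta$, $\kappa$. A sequence of solutions is \emph{fine} if $\e,\eta,\kappa\to0$. The original family is fine.

\subsection{Estimates at the scale $\e$}
Let $\e=1$. The metric $dv^2+(\eta+v^2)du^2$ on $\R^2$ is complete and has curvature $-\eta/a^2<0$. Hence its distance $d$ is jointly convex, and the Hessian of $d(\cdot,P)^2$ is at least twice the metric (see \cite{Jost}). The system says that $\Psi=(v,u)$ has tension field $-\frac w4\p_v$. By the chain rule, in the sense of distributions,
\begin{equation}\label{convex}
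\Delta d(\Psi,P)\ge-\frac w4,\quad \Delta d(\Psi,P)^2\ge2|\nabla\Psi|^2-\frac{d(\Psi,P)}2,\quad \Delta d(\Psi,\Psi(\cdot+h))\ge-\frac12 .
\end{equation}
A path through $\{v=0\}$ shows that $d((v,u),(v',u'))\le v+v'+\sqrt\eta\,|u-u'|$.

\begin{lemma}\label{holder}
A solution in $B_4$ with $\e=1$ satisfies $\int_{B_3}\en\le C$, $d(\Psi(x),\Psi(y))\le C|x-y|^{2/3}$ in $B_3$, and $\int_{B_1}(p+wa|\nabla u|^2)\le C\int_{B_4}m$.
\end{lemma}

\begin{proof}
The range of $\Psi$ has diameter at most $3$, so the second inequality in \eqref{convex} bounds $\int_{B_{7/2}}\en$. The third gives $d(\Psi(x),\Psi(x+h))\le C|h|/r+Cr^2$ for small $r\ge|h|$, and we take $r=|h|^{1/3}$.

If $Z$ meets $B_3$, then $\int_{B_4}m\ge c$ and the last estimate follows. Otherwise, Schauder estimates and \eqref{eqw} give $\sup_{B_2}|\nabla u|^2\le C\int_{B_{5/2}}|\nabla u|^2\le C\int_{B_3}w$. We conclude by testing \eqref{eqw} with $w\varphi^2$, where $\varphi$ is a cut-off.
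\end{proof}

By scaling and averaging, for every Borel set $A$ with $A+B_{5\e}$ in the domain,
\begin{equation}\label{dom}
\int_A\big(p+wa|\nabla u|^2\big)\le C\int_{A+B_{5\e}}m .
\end{equation}

\begin{lemma}\label{layer}
\emph{(a)} For the original family, $\eta_\e\int_\Omega|\nabla u_\e|^2\to0$.

\emph{(b)} Let $(u,v)$ be a solution in $Q_2\cap\{x_2>\gamma(x_1)\}$, of class $\mathcal C^2$ up to the graph $\Gamma$ of $\gamma$, with $v=1$ on $\Gamma$ and $\e\le1$. Then the integral of $\e|\nabla v|^2+v^2|\nabla u|^2$ over $Q_1\cap\{0<x_2-\gamma<M\e\}$ is at most $C\sqrt\e$, where $C$ depends on bounds for $M$, $\|\gamma\|_{\mathcal C^2}$ and $\int_\Gamma\e|\nabla v|^2$.
\end{lemma}

\begin{proof}
(a) Let $A=v^2a^{-1/2}|\nabla u|^2+\e\eta a^{-3/2}|\nabla v|^2$. Testing \eqref{eqw} with $wva^{-1/2}$ gives $\int wA\le\int p$. As $A\le C\en$ outside $Z$, $\int A$ is bounded. Testing the first equation with $\eta(u-g)/a$, we get
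$$\eta\int\nabla u\cdot\nabla(u-g)=\int(u-g)\frac{2\eta v}a\nabla v\cdot\nabla u\le C\sqrt{\eta/\e}\int A\to0 .$$

(b) The function $y=1-v^2$ satisfies $\e\Delta y\le y/(2\e)-2\e|\nabla v|^2-2v^2|\nabla u|^2$. Let $\zeta_0=e^{-2(x_2-\gamma)/\e}$ and $\zeta=\varphi\zeta_0$, with $\varphi$ a cut-off. Then $\e^2\Delta\zeta\ge4\zeta-C\e\zeta_0$, and Green's formula gives $\int\zeta(\e|\nabla v|^2+v^2|\nabla u|^2)\le C\e+\e\int_\Gamma|\nabla v|$.
\end{proof}

\subsection{The Airy function}
The tensor $T=\en\,{\rm Id}-2a\nabla u\otimes\nabla u-2\e\nabla v\otimes\nabla v$ is symmetric and divergence free, with trace $m$. On a simply connected set there is thus a function $\Phi$ with $D^2\Phi=m\,{\rm Id}-T$, that is,
\begin{equation}\label{airy}
\Delta\Phi=m,\qquad \Phi_{zz}=2(au_z^2+\e v_z^2).
\end{equation}
It rescales as $\Phi(x_0+r\,\cdot)/r$, and we subtract affine functions from it freely. Let
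$$\D(x,r)=\inf_{\ell\text{ affine}}\ r^{-3}\int_{B_r(x)}|\Phi-\ell| .$$
Writing a subharmonic $\Phi$ as a Newtonian potential plus a harmonic function gives
\begin{equation}\label{camp}
\D(x,\tau r)\le C\tau\D(x,r)+C\tau^{-3}r^{-1}\Delta\Phi(B_{r/2}(x))\qquad(0<\tau\le\tfrac14).
\end{equation}
By iteration, if $\Delta\Phi(B_\rho(x))\le\Lambda\rho$ for $r\le\rho\le r_0$, then
\begin{equation}\label{camp2}
\D(x,r)\le C\Lambda+C(r/r_0)^{1/2}\D(x,r_0).
\end{equation}

\begin{lemma}\label{CZ}
A solution in $B_1$ with $\e\le1/100$ satisfies
$$\int_{B_{4/5}}p+\|\sqrt a\,\nabla u\|^2_{L^{7/4}(B_{4/5})}\le C\D(0,1),\qquad \D(0,\tfrac12)\le C\int_{B_1}m+C\Big(\int_{B_1}\sqrt a\,|\nabla u|\Big)^2.$$
\end{lemma}

\begin{proof}
We have $\int_{B_{0.9}}m\le C\D(0,1)$, and \eqref{dom} bounds $\int p$. Write $\Phi=N+H$, where $N$ is the Newtonian potential of $m\mathbf 1_{B_{0.9}}$. By the Calder\'on-Zygmund theorem, the weak $L^1$ norm of $N_{zz}$ is at most $C\int_{B_{0.9}}m$. Since $|H_{zz}|\le C\D(0,1)$ in $B_{4/5}$, \eqref{airy} gives the first estimate. Conversely, \eqref{airy} bounds the integral over $B_{4/5}$ of the subharmonic function $|H_{zz}|^{1/2}$, which gives the second.
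\end{proof}

The next lemma combines good circles with the Pohozaev identity, an idea used for Allen-Cahn systems in \cite{Bet}.

\begin{lemma}\label{clear}
There is $\delta_0>0$ such that, for any fine sequence in $B_1$ with $0\in Z_k$, one has $\liminf_k\D_k(0,1)\ge\delta_0$.
\end{lemma}

\begin{proof}
We first claim that $\int_{B_{1/2}}m=o(\delta)$ along any fine sequence with $\delta:=\D(0,1)\to0$. Let $s=\delta^{1/4}$, and let $I$ be the set of $\rho\in(0.5,0.8)$ such that $w\le s$ on $\p B_\rho$. Since $|\nabla w^2|\le2p$, we have $\max_{\p B_\rho}w^2\le C\int_{\p B_\rho}p$. So $I$ misses a set of measure $O(\sqrt\delta)$. By Lemma \ref{CZ}, $\osc_{\p B_\rho}u\le C\sqrt\delta$ for some $\rho>0.7$ in $I$.

By the maximum principle, $\tilde u=(u-u(0))/\sqrt\delta$ is bounded in $B_{0.7}$, and by Caccioppoli's inequality $\sqrt a\,\nabla\tilde u$ is bounded in $L^2_{\rm loc}(B_{0.7})$. Now $\nabla((1-w^2)\tilde u)=(1-w^2)\nabla\tilde u+o(1)$ in $L^1$, while $(1-w^2)/\sqrt a$ is bounded and tends to $1$ in measure. Hence $\tilde u\to\bar u$ and $\sqrt a\,\nabla\tilde u\wto\nabla\bar u$ in $L^2_{\rm loc}$, with $\bar u$ harmonic. Testing the equation with $\tilde u\varphi$ shows that the last convergence is strong.

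Testing \eqref{eqw} with $\varphi v\min(w,s)$, we find
$$\int_{\{w\le s\}}\varphi p\le Cs\int\varphi\,\en+C\e\int|\nabla\varphi|\,p=o(\delta).$$
Finally, as $\dive T=0$,
$$\int_{B_\rho}m=\frac1\rho\int_{\p B_\rho}Tx\cdot x\le\rho\int_{\p B_\rho}\big(a|\nabla u|^2-2a|\p_ru|^2+p\big).$$
We integrate over $I\cap(0.5,0.6)$. Since $\int_{\p B_\rho}(|\nabla\bar u|^2-2|\p_r\bar u|^2)=0$, the claim follows.

With \eqref{camp}, we obtain $\tau,\delta_0$ such that $\D(0,\tau r)\le\frac12\D(0,r)$ whenever $\D(0,r)$, $\e/r$, $\eta$, $\kappa$ are at most $\delta_0$. If $\D_k(0,1)\le\delta_0$, we iterate down to a radius comparable to $\e_k$ and get $\int_{B_{\e_k}}m_k=o(\e_k)$. By Lemma \ref{holder}, this contradicts $0\in Z_k$.
\end{proof}

\begin{definition}
A \emph{limit configuration} in a convex open set is a pair $(\Phi,\sigma)$ such that $\Phi_k\to\Phi$ in $L^1_{\rm loc}$ and $a_k\nabla u_k\wto\sigma$ in $L^{7/4}_{\rm loc}$, for some fine sequence whose domains exhaust the set. We write $\mu=\Delta\Phi$ and $\Sigma=\operatorname{supp}\mu$.
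\end{definition}

This class is closed under rescalings, isometries and limits. As the $\Phi_k$ are subharmonic, $\nabla\Phi_k\to\nabla\Phi$ in $L^1_{\rm loc}$. In each disc of $\Omega$, the original family yields a limit configuration with $\sigma=\nabla u$ and with the measure $\mu$ of Section 2.

\begin{proposition}\label{limit}
A limit configuration has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Sigma$ is the Kuratowski limit of $Z_k$, and $\D(x,r)\ge\delta_0$ for $x\in\Sigma$. Moreover, $\HH^1\res\Sigma\le C\mu$.
\item On each component $U$ of the complement of $\Sigma$, $u_k$ converges up to constants, locally uniformly, to a harmonic function $u$ with $\nabla u=\sigma$. In $U$, $\Phi_{11}-i\Phi_{12}=(\sigma_1-i\sigma_2)^2$.
\item $a_k\nabla u_k$ and $\sqrt{a_k}\,\nabla u_k$ tend to $\sigma$ in $L^1_{\rm loc}$, and $\dive\sigma=0$. For $U,u$ as in (b), $\beta$ as in \eqref{band} and $0\le\varphi\in\mathcal C_c^1$,
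\begin{equation}\label{band2}
\int_U\varphi\,\beta'(u)|\sigma|^2\le\|\beta\|_\infty\int|\sigma||\nabla\varphi| .
\end{equation}
\item If the blow-ups of $\mu$ at $x$ converge to $\theta\HH^1\res n^\perp$, with $|n|=1$, then those of $\Phi$ converge to $y\mapsto\theta(n\cdot y)^+$, modulo affine functions. If $x\in\Sigma$, then $\theta>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma'$ be a Kuratowski limit of a subsequence of $Z_k$. Outside $\Sigma'$, the equation for $u_k$ is uniformly elliptic and $a_k\to1$ in measure. By Lemma \ref{CZ}, $u_k$ converges up to constants, locally uniformly and in $H^1_{\rm loc}$, to a harmonic function. Testing \eqref{eqw} with $w\varphi^2$ gives $p_k\to0$ there, so $\Phi$ is harmonic outside $\Sigma'$. On $\Sigma'$, Lemma \ref{clear} gives $\D\ge\delta_0$ at all scales, so $\Phi$ is not harmonic near these points. Thus $\Sigma'=\Sigma$, and (b) follows from \eqref{airy}.

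By \eqref{camp2}, the upper $1$-density of $\mu$ is bounded below on $\Sigma$, which gives (a). In particular $|\Sigma|=0$, and (c) follows from Lemma \ref{CZ} and \eqref{band}. In (d), \eqref{camp2} gives compactness. A limit differs from $\theta(n\cdot y)^+$ by an entire harmonic function for which $\D(0,\cdot)$ is bounded, and such a function is affine.
\end{proof}

By (a), when limit configurations converge, so do their sets $\Sigma$.

We recall that a subharmonic function which agrees with a continuous one on a set of positive density at $x$ also agrees with it at $x$. This follows from upper semicontinuity and the mean value inequality. The next lemma is classical (compare \cite{AH}).

\begin{lemma}\label{PL}
Let $\Phi$ be subharmonic near $0$ and vanish for $x_2<0$. Then $\Theta(r)=\frac2{\pi r}\int_0^\pi\Phi(re^{i\alpha})\sin\alpha\,d\alpha$ decreases, as $r\downarrow0$, to some $\theta\ge0$, called the \emph{slope} at $0$. Moreover, $\Phi\le(\theta+o(1))x_2^+$ as $x\to0$, and $\Phi(r\,\cdot)/r\to\theta x_2^+$ in $L^1_{\rm loc}$.
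\end{lemma}

\begin{proof}
Consider the odd function $\Phi(x)-\Phi(\bar x)$. It shows that $\Phi=H_\rho-P_\rho$ in $B_\rho\cap\{x_2>0\}$, where $H_\rho$ is odd and harmonic in $B_\rho$, and $P_\rho\ge0$ is the Green potential of $\Delta\Phi\res B_\rho$ in the half-plane. Hence
$$\Theta(r)=\p_2H_\rho(0)-\frac1\pi\int_{B_\rho}\frac{y_2}{\max(|y|,r)^2}\,d\Delta\Phi(y).$$
Since $\Phi\le Cx_2^+$ and $\Phi(0)=0$, the functions $\Phi(r\,\cdot)/r$ are precompact in $L^1_{\rm loc}$, and $\Theta$ is bounded. Thus $\p_2H_\rho(0)\to\theta$ as $\rho\to0$, which gives the upper bound. Any limit lies below $\theta x_2^+$ and has $\Theta\equiv\theta$, so it equals $\theta x_2^+$. It is subharmonic, so $\theta\ge0$.
\end{proof}

\section{Analysis of straight cracks}\label{sec:flat}

We begin with a Liouville theorem at the scale $\e$.

\begin{lemma}\label{liou}
Consider solutions with $\e=1$ and $\eta,\kappa\to0$, whose domains exhaust $\R^2$, and assume that $v_k\to v\not\equiv1$ locally uniformly. Let $\gamma$ be continuous, with $\gamma(t)=o(|t|)$ at infinity. Assume that in $\{x_2<\gamma(x_1)\}$ we have $v>0$ and $\nabla u_k\to0$ locally in measure. Then $v=1-e^{-|x_2-c|/2}$ for some $c$, and $v_k^2|\nabla u_k|^2\to0$ in $L^1_{\rm loc}$.
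\end{lemma}

\begin{proof}
Let $U$ be the component of $\{v>0\}$ containing $\{x_2<\gamma\}$, and $F=\R^2\setminus U$. Fix $x_*\in U$. By elliptic regularity and unique continuation, $u_k-u_k(x_*)\to0$ smoothly in $U$, so $\Delta w=w/4$ there. Since $w$ is bounded and nonzero, $F\neq\emptyset$.

By Lemma \ref{holder}, $d(\Psi_k,(1,u_k(x_*)))$ converges locally uniformly to some $\rho$, with $w\le\rho\le2-w$, and $\rho=w$ in $U$. By \eqref{convex}, $\Delta\rho+w/4$ is a nonnegative measure, and it equals $w/2$ in $U$. Therefore $\rho-4\Delta\rho\le2\cdot\mathbf 1_F$. Let $Y$ be the fundamental solution of $1-4\Delta$. It is positive and radial, has integral $1$, and is $O(e^{-|x|/2})$ at infinity. We get $\rho\le2Y*\mathbf 1_F$. As $\rho=1$ on $\p F$,
\begin{equation}\label{nonloc}
Y*\mathbf 1_F\ge\tfrac12\quad\text{on }\p F .
\end{equation}

Let $b(t)=|t|+|t|^{1/2}$ and $s\in(0,1)$, and let $y\in\p F$ minimize $x_2+sb(x_1)$ over $F$. Then $F$ lies above the graph of $y_2+sb(y_1)-sb$. By the symmetry of $Y$,
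$$0\le Y*\mathbf 1_F(y)-\frac12\le\int_0^\infty\int_{s(b(y_1)-b(y_1+t))}^{s(b(y_1-t)-b(y_1))}Y(t,t')\,dt'\,dt .$$
Suppose $|y_1|\ge3$. By concavity, the inner integral is nonpositive for $t\le|y_1|$, and at most $-cs|y_1|^{-3/2}$ for $1\le t\le2$. The range $t>|y_1|$ contributes at most $Cse^{-|y_1|/4}$. Hence $y_1$ is bounded independently of $s$.

Letting $s\to0$, we find a lowest point of $F$, say at height $0$. By \eqref{nonloc}, $F=\{x_2\ge0\}$, and so $w=e^{x_2/2}$ in $U$. The strong maximum principle gives $\rho=2Y*\mathbf 1_F$, so that $w\le2-\rho=e^{-x_2/2}$ in $F$. The opposite inequality holds because $\Delta w\le w/4$. Finally, $v_k^2|\nabla u_k|^2=v_k(\Delta v_k+w_k/4)$, and the nonnegative measures $\Delta v_k+w_k/4$ converge to a measure carried by $\{v=0\}$.
\end{proof}

\begin{proposition}\label{flat}
Let a fine sequence in $Q_5$ satisfy $\Phi_k\to\theta x_2^+$ in $L^1_{\rm loc}$, with $0<\theta<2$. Then $\theta=1$ and $\int_{Q_1}w_kv_k^2|\nabla u_k|^2\to0$.
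\end{proposition}

\begin{proof}
Let $\theta_0$ be the infimum of all $\theta>0$ for which $\theta x_2^+$ is a limit configuration. It is positive by Proposition \ref{limit}(a). It suffices to prove the statement for $\theta<2\theta_0$, since this gives $\theta_0=1$.

\step{Step 1. Estimates on vertical lines.}
With $y$ ranging over $Z\cap\overline{Q_4}$, let
$$\gamma^+(t)=\max_y\,(y_2-|y_1-t|),\qquad\gamma^-(t)=\min_y\,(y_2+|y_1-t|),\qquad h=|\gamma^+-\gamma^-|+\e .$$
These Lipschitz functions tend to $0$ uniformly on $(-3,3)$. We have $v>1/2$ below $\gamma^-$ and above $\gamma^+$. Normalize $u(-e_2)=0$. Since $\sigma=0$, $a\nabla u\to0$ in $L^1_{\rm loc}$, and \eqref{band} gives $\omega:=\int_{Q_4\cap\{|u|<2\}}a|\nabla u|^2\to0$. Hence
$$\alpha(t)=\int_{-2}^{-1}|\nabla\Phi|\,dx_2+\sup_{-2<x_2<\gamma^-(t)}|u|+\int_{-3}^3\mathbf 1_{\{|u|<2\}}a|\nabla u|^2\,dx_2,$$
computed on the line $x_1=t$, tends to $0$ in $L^1(-3,3)$.

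Choose $M\to\infty$ with $M^2(\omega+\e)\le1$, and let $\zeta=\min\{(\gamma^--x_2)^+/\e,M\}$. Let $\xi=\zeta\varphi\chi(u)$, where $\varphi\in\mathcal C_c^1(Q_4)$ equals $1$ on $Q_3$, and $\chi\in\mathcal C^1_c(-2,2)$ equals $1$ on $[-1,1]$. We test \eqref{eqw} with $w\xi^2$. As $w\le v$ on the support of $\xi$,
$$\int\xi^2\en\le CM^2\omega+C\e\int w^2|\nabla\xi|^2\le C+C\int_{Q_4}m\le C .$$
Let $f(t)=\int_{-3}^3(\xi^2\en+m)\,dx_2$. Since $|D^2\Phi|\le C\en$ and $\zeta$ is nonincreasing in $x_2$,
\begin{equation}\label{line}
|\nabla\Phi(t,x_2)|\le\alpha(t)+Cf(t)\,\zeta(t,x_2)^{-2}\quad\text{if }\alpha(t)\le1\text{ and }-1<x_2<\gamma^-(t).
\end{equation}
The same holds for $\nabla\Phi-\theta e_2$ above $\gamma^+$, once the analogous terms are added to $\alpha$ and $f$.

\step{Step 2. Blow-up at typical points.}
Fix $\Lambda$ large. Call $t\in(-2,2)$ \emph{typical} if the maximal functions of $\alpha$ and $f$ at $t$ are at most $\|\alpha\|_1^{1/2}$ and $\Lambda$ respectively, and
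\begin{equation}\label{marc}
\int_{-3}^3\frac{h(t')}{(h(t')+|t-t'|)^2}\,dt'\le\Lambda .
\end{equation}
By the maximal inequality and Fubini's theorem, the other points have measure at most $C/\Lambda+o(1)$.

Rescale by $h(t)$ about $(t,\gamma^-(t))$, for any sequence of typical points. Then $\e/h(t)\to\bar\e\in[0,1]$, and the rescaled $\gamma^\pm$, $h$ and $\Phi$ converge, the last one by \eqref{camp2} and \eqref{line}. We keep their names for the limits. The quantity $\D(0,R)$ is bounded, and \eqref{line} gives
\begin{equation}\label{pin}
\int_{B_R\cap\{x_2<\gamma^--s\}}|\nabla\Phi|+\int_{B_R\cap\{x_2>\gamma^++s\}}|\nabla\Phi-\theta e_2|\le C\Lambda R^2\bar\e^2s^{-2}\qquad(R,s>0).
\end{equation}
By \eqref{marc} and the Lipschitz bound, $h(t)=o(|t|)$ at infinity. So any limit of $\Phi(R\,\cdot)/R$, as $R\to\infty$, is a $W^{1,1}_{\rm loc}$ function with gradient $0$ below a Lipschitz graph and $\theta e_2$ above it. This graph must be horizontal. Therefore
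$$\gamma^\pm(t)=o(|t|),\qquad\Phi(R\,\cdot)/R\to\theta x_2^+ .$$
The points of the rescaled $Z$ which realize $\gamma^\pm(0)$ stay bounded, for otherwise $\gamma^\pm$ would have slope $\pm1$ on a half-line. Their limits $y^\pm$ satisfy $y_2^+\ge\gamma^+(0)$ and $y_2^-\le0$.

\step{Step 3. We have $\bar\e>0$.}
Otherwise, $\Phi$ is a limit configuration. By \eqref{pin}, $\gamma^+\ge\gamma^-$, so $\gamma^+(0)=1$, and $\Sigma$ contains the two points $y^\pm$ of different heights. After a vertical translation and the subtraction of a constant, $\Phi=0$ below $\gamma^-$ and $\Phi=\theta x_2$ above $\gamma^+$.

For small $s>0$, the function $|x_2|-s|x_1|$ has a positive maximum over $\Sigma$ at some $y$. By symmetry we may assume $y_2>0$. Rescale by $y_2$ about $(y_1,0)$. Then $e_2\in\Sigma$, and $\Phi=\theta x_2^+$ outside $W=\{|x_2|<1+s|x_1|\}$. The function $\operatorname{Re}\sqrt{z^2+4}\ge|x_1|$ is harmonic in $W$, and $\Phi$ has at most linear growth. By the Phragm\'en-Lindel\"of principle,
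$$\Phi-\tfrac\theta2x_2\le\tfrac\theta2\big(1+s\operatorname{Re}\sqrt{z^2+4}\big)\quad\text{in }W .$$
As $s\to0$, we obtain a limit configuration with $e_2\in\Sigma$, such that $\Phi-\theta x_2$ vanishes for $x_2>1$ and is at most $\frac\theta2(1-x_2)$ for $|x_2|<1$. By Lemma \ref{PL}, its blow-up at $e_2$ is a straight crack of slope in $(0,\theta/2]$. This contradicts $\theta<2\theta_0$.

\step{Step 4. Conclusion.}
We may now rescale by $\e$ instead of $h(t)$. The last two terms of $\alpha$ show that $\nabla u\to0$ in measure below $\gamma^-$, so Lemma \ref{liou} applies. The set $\{v<1/2\}$ lies above $\gamma^-$ and $v(y^-)\le1/2$, so $c=2\log2$. Then $\Delta\Phi=\frac12e^{-|x_2-c|}$ has unit mass per unit length, and $\theta=1$.

Return to the original scale, and divide $(-2,2)$ into intervals of length $\e$. To each interval $I$ containing a typical point $t$, attach the box $I\times(\gamma^-(t)-L\e,\gamma^-(t)+L\e)$, with $L$ large and fixed. By the above, uniformly in $I$, the integral of $m$ over the box is at least $(1-4e^{-L}-o(1))\e$, and that of $v^2|\nabla u|^2$ over its $5\e$-neighborhood is $o(\e)$. Since $\int_{Q_2}m\to4$, the mass of $m$ in $Q_2$ outside the boxes is at most $C(\Lambda^{-1}+e^{-L})+o(1)$. We apply \eqref{dom} outside these neighborhoods and let $\Lambda,L\to\infty$.
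\end{proof}

\section{Decay of the excess near a jump}\label{sec:decay}

\begin{definition}
A limit configuration in $Q_1$ is \emph{separated} if $0\in\Sigma\subset\{|x_2|\le1/4\}$ and there is a function $b$ with values in $[0,1]$, locally constant outside $\Sigma$, such that
$$b=1\ \text{ for }x_2>\tfrac14,\qquad b=0\ \text{ for }x_2<-\tfrac14,\qquad\dive(b\sigma)\ge0 .$$
Its \emph{excess} is $\E=\mu(Q_1)-2+\big(\int_{Q_1}|\sigma|\big)^2$.
\end{definition}

\begin{proposition}\label{decay}
There are $\tau\in(0,1/8)$, $\E_0>0$ and $C$ with the following property. If a separated configuration has $\E\le\E_0$, then $\Sigma\cap Q_{4/5}\subset\{|x_2|\le C\sqrt\E\}$ and, after a rotation by an angle at most $C\sqrt\E$,
$$\tau^{-1}\mu(\overline{Q_\tau})-2+\tau^{-3}\Big(\int_{Q_\tau}|\sigma|\Big)^2\le\frac\E2 .$$
\end{proposition}

\begin{proof}
By Lemma \ref{CZ} and Proposition \ref{limit}(c), $\Phi$ (suitably normalized) is bounded in $L^1_{\rm loc}$, and $\sigma$ in $L^{7/4}_{\rm loc}$, by universal constants.

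\step{Step 1. Geometry of $\Sigma$.}
For $s<1$ close to $1$, the compact set $\Sigma\cap\overline{Q_s}$ separates the top of $\overline{Q_s}$ from its bottom, and has finite length. So it contains a simple rectifiable arc joining the vertical sides. By Propositions \ref{limit}(d) and \ref{flat}, the density of $\mu$ is $1$ or at least $2$ at almost every point of such an arc. Hence the projection of $\mu$ on the $x_1$-axis dominates the Lebesgue measure, and $\int_{Q_1}|\sigma|\le\sqrt\E$. If $\E=0$, $\Sigma$ is a horizontal segment and there is nothing to prove.

Let $\Gamma$ be the arc for $s=0.9$. Its length is at most $1.8+\E$, and $\mu-\HH^1\res\Gamma\ge0$ has mass at most $\E$ in $Q_{0.9}$. It follows that $\HH^1(\Gamma\cap B_r(x))\le2r+\E$, and
\begin{equation}\label{equi}
|y_2-y_2'|^2\le C\E\,(|y_1-y_1'|+\E)\qquad(y,y'\in\Gamma).
\end{equation}
Let $y\in\Sigma\cap Q_{4/5}$ with $d=\dist(y,\Gamma)\ge\E$. The Newtonian potential of $\HH^1\res\Gamma$ has second derivatives $O(1/d)$ in $B_{d/2}(y)$. So $\delta_0\le\D(y,sd)\le Cs+C\E/(sd)$ for small $s$. This gives $d\le C\E$. As $0\in\Sigma$, the height bound follows from \eqref{equi}.

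We rotate so that a chord joining points of $\Gamma$ with $x_1=\pm1/2$ becomes horizontal, and we work in $Q_{3/4}$. The previous estimates persist with $C\E$ in place of $\E$. Let $U^\pm$ be the upper and lower components of the complement of $\Sigma$, and $u^\pm$ their harmonic functions.

Call $t$ \emph{good} if the line $x_1=t$ meets $\Sigma$ at a single point, at which $\mu$ blows up to a non-vertical line of density $1$. As $\HH^1\res\Sigma\le C\mu$, the other values of $t$ have measure at most $C\E$. On a good line, $\Phi_2$ jumps by at most $1$, by Proposition \ref{limit}(d). Elsewhere on it, $|\Phi_{22}|\le|\sigma|^2$. Thus, for $t$ good and $\rho>C\sqrt\E$,
\begin{equation}\label{goodline}
\Phi_2(t,\rho)-\Phi_2(t,-\rho)-1\le\int_{-\rho}^\rho|\sigma(t,x_2)|^2\,dx_2 .
\end{equation}

We now consider any sequence of separated configurations with $\E\to0$. The measures $(\pi_\#\mu-dt)/\E$, where $\pi(x)=x_1$, converge to some $q\ge0$. Outside the strip $\{|x_2|\le C\sqrt\E\}$, interior estimates give
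\begin{equation}\label{growth}
|\sigma|\le C\sqrt\E\,x_2^{-2},\qquad|\Phi-\ell^\pm|\le C\E x_2^{-2},
\end{equation}
where $\ell^\pm$ is the affine function tangent to $\Phi$ at $\pm e_2/2$. So $\sigma/\sqrt\E$ converges smoothly to some $\bar\sigma$ off the axis. We shall prove that this convergence holds in $L^1_{\rm loc}$, that $q=0$ on $(-1/4,1/4)$, and that $|\bar\sigma|\le C$ in $Q_{1/8}$ with $C$ universal. The quantity in the statement is then at most $(C\tau+o(1))\E$, and the proposition follows by contradiction.

\step{Step 2. The measure $q$ as a boundary value.}
Let $\varphi$ be a test function with $\Delta\varphi=O(x_2^4)$, and let $\ell=\ell^+-\ell^-$. By Green's formula,
\begin{equation}\label{green}
\int\varphi\,d\mu=\int(\varphi\,\p_2\ell-\ell\,\p_2\varphi)(t,0)\,dt+\sum_\pm\int_{\{\pm x_2>0\}}(\Phi-\ell^\pm)\Delta\varphi .
\end{equation}
The last term is $O(\E)$ by \eqref{growth}, and the strip contributes only $O(\E^2)$ to it. Truncated Taylor series in $x_2$ provide such $\varphi$, odd or even in $x_2$, with arbitrary $\p_2\varphi(\cdot,0)$ or $\varphi(\cdot,0)$.

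By \eqref{equi}, the set $\Sigma$, stretched vertically by $\E^{-1/2}$, converges to the graph of a continuous function. Odd test functions give $\int x_2\zeta''(x_1)\,d\mu=O(\E)$ for all test functions $\zeta$, so this function is affine. It vanishes, by the choice of the rotation and because $0\in\Sigma$. Hence $|x_2|=o(\sqrt\E)$ on $\Sigma$.

For even $\varphi$ we therefore have $\int\varphi\,d\mu=\int\varphi(x_1,0)\,d\mu+o(\E)$. Then \eqref{green} shows that $\p_2\ell-1=O(\E)$, and that the harmonic function
$$\Pi(x)=\lim\ \E^{-1}\big(\Phi_2(x)-\Phi_2(\bar x)-1\big),\qquad x_2>0,$$
which is $O(x_2^{-3})$, has distributional boundary value $q$. Locally, $\Pi$ is thus the Poisson integral of $q$ plus a harmonic function vanishing on the axis.

\step{Step 3. Convergence in $L^1$.}
We use test functions of Boccardo-Gallou\"et type \cite{BG}. Let $\tilde u=(u^\pm-u^\pm(\pm e_2/2))/\sqrt\E$ in $U^\pm$. By \eqref{band2} with $\beta'(s)=(1+|s|)^{-5/4}$,
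$$\int_{(U^+\cup U^-)\cap Q_{3/4}}(1+|\tilde u|)^{-5/4}|\nabla\tilde u|^2\le C .$$
Let $F(t)=C+\E^{-1/2}\int|\sigma(t,x_2)|\,dx_2$, which is bounded in $L^1$. We have $1+|\tilde u|\le F(x_1)$ on good lines, and $1+|\tilde u|\le\min\{F(x_1),C/|x_2|\}$ outside the strip.

Let $N$ be the part of the strip where $x_1$ is not good or $F(x_1)>1/\E$. Then $|N|\le C\E^{3/2}$, so the $L^{7/4}$ bound gives $\int_N|\sigma|\le C\E^{9/14}=o(\sqrt\E)$. By the Cauchy-Schwarz inequality,
$$\Big(\int_{\{|x_2|<\rho\}\setminus N}|\nabla\tilde u|\Big)^2\le C\int_{\{|x_2|<\rho\}\setminus N}(1+|\tilde u|)^{5/4}\le C\big(\rho^{3/4}+\E^{1/4}\big).$$
Hence $\sigma/\sqrt\E\to\bar\sigma$ in $L^1_{\rm loc}$. Consequently $\dive\bar\sigma=0$ and $\dive(\mathbf 1_{\{x_2>0\}}\bar\sigma)\ge0$. In other words, the two traces of $\bar\sigma_2$ on the axis are one and the same measure $j\ge0$.

For $x_2>0$, let $f=\bar\sigma_1-i\bar\sigma_2$ and $\tilde f(x)=(\bar\sigma_1+i\bar\sigma_2)(\bar x)$. Both are holomorphic. The function $A=(\tilde f+f)/2$ is real on the axis, so it extends holomorphically across it. The imaginary part of $H=(\tilde f-f)/2$ has trace $j$, so
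\begin{equation}\label{cauchy}
H(z)=\frac1\pi\int_{-1/2}^{1/2}\frac{dj(t)}{t-z}+B(z),
\end{equation}
where $B$ is holomorphic in $Q_{1/2}$ and real on the axis. Proposition \ref{limit}(b) gives $2\p_z\Pi=i(f^2+\tilde f^2)$, that is,
\begin{equation}\label{prim}
\Pi=-2\operatorname{Im}\int(A^2+H^2)\,dz+\text{const}.
\end{equation}

\step{Step 4. The measure $q$ is singular.}
Fix $t_0\in(-1/2,1/2)$ and a small $\rho$. Let $Q'=(t_0,0)+Q_{2\rho}$ and $M=\rho^{-1}\int_{Q'}|\sigma|$. For small $\E$, at least half of the $t\in(t_0-\rho,t_0+\rho)$ are good and satisfy $\int_{-\rho}^\rho|\sigma|\,dx_2\le4M$. On these segments, $|u^\pm-u^\pm(t_0,\pm\rho)|\le CM$. By \eqref{band2}, with $\beta$ a truncation, the integral of $|\sigma|^2$ over their union is at most $CM^2$. We apply \eqref{goodline} on the best segment and pass to the limit:
$$\inf_{|t-t_0|\le\rho}\Pi(t,\rho)\le C\rho^{-3}\Big(\int_{Q'}|\bar\sigma|\Big)^2 .$$
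For almost every $t_0$, the left-hand side tends to the density of $q$ as $\rho\to0$, by Fatou's theorem. Also $j((t_0-r,t_0+r))=O(r)$, so that $\int_{Q'}|\bar\sigma|=O(\rho^2|\log\rho|)$ by \eqref{cauchy}. Hence $q$ has no absolutely continuous part.

\step{Step 5. The measure $q$ vanishes.}
We claim that $\Pi$ is bounded above in $Q_{1/4}\cap\{x_2>0\}$. Insert \eqref{cauchy} in \eqref{prim}. The square of the Cauchy integral has the primitive
$$\frac1{\pi^2}\iint\Big(\int_0^1\frac{ds}{(1-s)t+st'-z}\Big)\,dj(t)\,dj(t'),$$
whose imaginary part is nonnegative because $j\ge0$. A primitive of $B(z)/(t-z)$ is bounded for $|t|\ge1/3$. For $|t|<1/3$, it equals $-B(t)\log(t-z)$ plus a bounded function, so its imaginary part is bounded. The remaining terms are bounded, and the claim follows.

Thus $q\ge0$ has a bounded density on $(-1/4,1/4)$, and it vanishes there by Step 4. By reflection, $\Pi$ extends harmonically to $Q_{1/4}$. Hence $H^2$ extends holomorphically and is real on the axis, just as for equilibrium measures in an analytic field \cite{DKM}. The subharmonic functions $|A|$ and $|H^2|^{1/2}$ have universally bounded integrals over $Q_{1/4}$. Therefore $|\bar\sigma|\le C$ in $Q_{1/8}$.
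\end{proof}

We transfer this to solutions. The result says that $u$ takes intermediate values only where the material is damaged.

\begin{proposition}\label{gap}
There are $\delta,c,C>0$ with the following property. If a solution in $Q_4$ satisfies $\e,\eta,\kappa\le\delta$ and
\begin{equation}\label{small}
\int_{Q_4}|\Phi-x_2^+|<\delta,\qquad u(e_2)-u(-e_2)>1/\delta,
\end{equation}
then $\min_\pm|u-u(\pm e_2)|\le C$ in $Q_1\cap\{w\le c\}$.
\end{proposition}

\begin{proof}
Fix $\E_1\le\E_0$, small in terms of $\tau$. Say that a solution is \emph{flat in $Q_1$} if
$$0\in Z\cap Q_1\subset\{|x_2|\le\tfrac14\},\qquad\int_{Q_1}m-2+\Big(\int_{Q_1}\sqrt a\,|\nabla u|\Big)^2\le\E_1 .$$
We claim that there is $\delta_1\in(0,1/4)$ as follows. Suppose that the solution is flat in $Q_1$, that $\e,\eta,\kappa\le\delta_1$, and that $u(e_2/2)-u(-e_2/2)\ge1/\delta_1$. Then, for some unit vector $n$:
\begin{itemize}
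\item the solution rescaled by $\tau$, with $n$ as vertical direction, is flat in $Q_1$;
\item $|u(\pm\tau n/2)-u(\pm e_2/2)|\le1$;
\item $\min_\pm|u(y)-u(\pm e_2/2)|\le1$ whenever $|y|\le1/4$ and $\dist(y,Z)\ge\tau/4$.
\end{itemize}
Indeed, by Lemma \ref{CZ}, a sequence of counterexamples with $\delta_1\to0$ yields a limit configuration with $\E\le\E_1$. Let $\beta_k$ increase linearly from $0$ to $1$ between $u_k(-e_2/2)$ and $u_k(e_2/2)$, and be constant elsewhere. As $\beta_k'\to0$, $b=\lim\beta_k(u_k)$ is locally constant outside $\Sigma$, and $\dive(b\sigma)\ge0$ by \eqref{band}. The limit is thus separated, and Proposition \ref{decay} applies. Near $0$, $\Sigma$ meets each vertical line within $C\sqrt{\E_1}$ of the axis. By Proposition \ref{limit} and \eqref{growth}, the three properties hold for large $k$, a contradiction.

If $\delta$ is small, then by compactness the claim applies in $x+Q_1$ for all $x\in Z\cap Q_2$. It can be iterated as long as $\e\le\delta_1\tau^i$. Indeed, a rescaled jump $V\ge1/\delta_1$ is followed by one of size at least $(V-2)/\sqrt\tau\ge V$.

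Let $y\in Q_1$ and $d=\dist(y,Z)$. If $d>1/4$, the conclusion follows by compactness. If $\e/\delta_1\le d\le1/4$, iterate at the nearest point of $Z$, up to the index with $\tau^{i+1}/4<d\le\tau^i/4$. This gives $\min_\pm|u(y)-u(\pm e_2)|\le1+\sum_i\tau^{i/2}$. If $d<\e/\delta_1$, then $w(y)>c$ for a suitable $c$. This is because $\e^2\Delta w\le w/4$, and $w\ge1/4$ on a disc of radius comparable to $\e$ around any point of $Z$.
\end{proof}

\begin{proposition}\label{reg}
Consider the limit $(\Phi,u)$ of the original family, rescaled and rotated so that $\overline{Q_4}\subset\Omega$. If it satisfies \eqref{small} with a small enough universal $\delta$, then $\Sigma\cap Q_{1/4}$ is a $\mathcal C^\infty$ graph. In $Q_{1/4}$ it coincides with $J_u$, $\mu=\HH^1\res\Sigma$, $u$ is smooth up to each side of $\Sigma$, and \eqref{EL} holds.
\end{proposition}

\begin{proof}
Let $\beta$ increase from $0$ to $1$ on the middle third of $(u(-e_2),u(e_2))$, and be constant elsewhere. By Proposition \ref{gap}, for small $\e$,
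\begin{equation}\label{inlayer}
\beta'(u_\e)\le Cw_\e\quad\text{in }Q_1 .
\end{equation}
Hence $b=\beta(u)$ is locally constant in $Q_1\setminus\Sigma$, and $\dive(b\nabla u)\ge0$ by \eqref{band}. For each $x\in\Sigma\cap Q_{1/2}$, the configuration is therefore separated in $x+Q_{1/2}$, with small excess. Iterating Proposition \ref{decay}, we find $\alpha>0$ and unit vectors $n(x)$ close to $e_2$ such that $|(y-x)\cdot n(x)|\le\frac1{10}|y-x|^{1+\alpha}$ for $x,y\in\Sigma\cap Q_{1/4}$. Since $\Sigma$ meets every vertical line, it is a $\mathcal C^{1,\alpha}$ graph. As the excess tends to $0$, $\mu=\HH^1\res\Sigma$.

Let $\omega$ be a weak$^\star$ limit of $w_\e v_\e^2|\nabla u_\e|^2$. By \eqref{dom}, $\omega\le C\mu$. By Proposition \ref{flat} and a diagonal argument, $\omega$ has density zero at each point of the graph. Hence $\omega=0$ in $Q_{1/4}$. Then \eqref{band}, \eqref{inlayer} and Lemma \ref{layer}(a) give $\dive(b\nabla u)=0$. Since $b$ is the indicator of the upper side, the graph is $J_u$, and $u$ satisfies the Neumann condition on both sides.

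So $u$ is $\mathcal C^{1,\alpha}$, and $\Phi$ is $\mathcal C^{2,\alpha}$, up to each side. The jump of $\nabla\Phi$ is $\nu_u$. By Proposition \ref{limit}(b), $\p_{\mathbf t}\nabla\Phi^\pm=|\nabla u^\pm|^2\mathbf t$, where $\mathbf t$ is the unit tangent. This gives \eqref{EL}, and Schauder estimates give smoothness by induction.
\end{proof}

\section{Analysis at the boundary}\label{sec:bdry}

A jump on $\p\Omega$ is produced by diffuse cracks at a small, unknown distance from it. We show that they are straight at the scale of this distance.

\begin{lemma}\label{rigid}
Let $\Phi$ be subharmonic in $\R^2$, with $\Phi=0$ for $x_2<0$ and $\Phi\le x_2^+$. Assume that $(\Phi,\sigma)$ is a limit configuration in $\{x_2>0\}$, and that $\sigma$, extended by zero, is locally integrable and divergence free. Then either $\Phi=\theta x_2^+$ with $0\le\theta\le1$, or $\Phi=(x_2-d)^+$ with $d>0$.
\end{lemma}

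\begin{proof}
\step{Step 1.} Let $\theta(t)$ be the slope at $(t,0)$, and $\theta_1=\inf_t\theta(t)$. We claim that there is $c>0$ such that $\Phi=\theta(t)x_2^+$ near $(t,0)$ whenever $\theta(t)<\theta_1+c$.

Indeed, $P=(\theta_1+c)x_2^+-\Phi$ is nonnegative near $(t,0)$. For $y$ close to that point with $y_2>0$, the inequality $\Theta(r)\ge\theta_1$ at $(y_1,0)$ gives $\fint_{B_{y_2/2}(y)}P\le Ccy_2$. If $Cc<\delta_0/10$, then $y\notin\Sigma$. So, in a half-disc, $\sigma=\nabla u$ with $u$ harmonic and $\p_2u=0$ on the axis, while $\Phi$ is harmonic and vanishes on the axis. There, $(\p_1u)^2=\Phi_{11}=0$. Hence $\sigma=0$ and $\Phi$ is linear in the half-disc.

\step{Step 2.} After translating and rescaling, $F=\Phi-\theta x_2^+$ vanishes in $B_4$, for some $\theta<\theta_1+c$. We show that $F=0$ for $x_2<1$. Fix $s\in(0,1)$ and let $h=x_2+s\log|z-2i|$. For $0\le x_2\le1$, we have $h\ge x_2$ and $0<|\nabla h|<1$.

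Suppose that the minimum $\lambda$ of $h$ over $\operatorname{supp}F\cap\{0\le x_2\le1\}$ is less than $1$, and let it be attained at $y$. If $y_2=0$, then $\p_1h(y)\ne0$, so $F$ vanishes in a sector of the upper half-plane with vertex $y$. Thus $\theta(y_1)=\theta$, and Step 1 gives $y\notin\operatorname{supp}F$, a contradiction.

If $y_2>0$, we apply the maximum principle in $\{x_2>0,\ |z-2i|>1,\ h>\lambda\}$. We have $F\le0$ on its boundary, and $F\le x_2\le h-\lambda$ near infinity. So $F\le(h-\lambda)^+$ near $y$. Apply Lemma \ref{PL} in conformal coordinates with imaginary part $h-\lambda$. The blow-up of $F$ at $y$ is a straight crack of slope at most $|\nabla h(y)|<1$. By Proposition \ref{flat} the slope is $0$, so $y\notin\Sigma$. Then $F$ vanishes near $y$ by analyticity, again a contradiction. We conclude by letting $s\to0$.

\step{Step 3.} Let $d$ be maximal such that $F=0$ for $x_2<d$. If $d=\infty$ we are done. Otherwise, by the Phragm\'en-Lindel\"of principle, $F\le(1-\theta)(x_2-d)^+$. Steps 1 and 2, applied to $F(\cdot+de_2)$, show that $F=\theta'(x_2-d)^+$ in a strip around $\{x_2=d\}$, with $\theta'>0$. Proposition \ref{flat} gives $\theta'=1$, so $\theta=0$. The strong maximum principle concludes the proof.
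\end{proof}

\begin{proposition}\label{boundary}
Assume \eqref{cv}, and let $K$ be as in Theorem \ref{main}. The following holds for $\HH^1$-a.e.\ $x_0\in\p\Omega$. If $u(x_0)=g(x_0)$, then $x_0\notin K$. Otherwise, $(\nabla u\cdot\nu)(x_0)=0$, and Proposition \ref{reg} applies around every point of $K\cap\Omega$ close to $x_0$.
\end{proposition}

\begin{proof}
Let $\lambda$ and $\lambda'$ be weak$^\star$ limits of $\en_\e\,dx$ in $\overline\Omega$ and of $\en_\e\,d\HH^1$ on $\p\Omega$. Almost every $x_0$ is a Lebesgue point of $\nabla u\cdot\nu$, a point where $u$ has a trace $u(x_0)$, and is such that
$$\lambda(B_r(x_0))=O(r),\qquad(\lambda+|Du|)(B_r(x_0)\cap\Omega)=o(r),\qquad\lambda'(\{x_0\})=0 .$$
We also require that $\mu$ blows up at $x_0$ to the tangent line with density $\theta$, where $\theta=0$ if $u(x_0)=g(x_0)$ and $\theta=1$ otherwise.

\step{Step 1. Boundary blow-ups.}
Let $\e_k\to0$, $\p\Omega\ni y_k\to x_0$ and $\e_k\ll d_k\to0$. Rescale by $d_k$ about $y_k$, with the inner normal $n_k$ as vertical direction. The domains become locally $\{x_2>\gamma_k(x_1)\}$, with $\gamma_k\to0$ in $\mathcal C^2_{\rm loc}$. Normalize $\Phi_k(0)=0$ and $\nabla\Phi_k(0)=0$.

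The integral of $\en$ along the boundary is scale invariant, so it tends to $0$ on bounded sets. Hence $\nabla\Phi_k\to0$ locally uniformly on the boundary. In the original variables, $D^2\Phi\,\mathbf t\cdot\mathbf t=T\nu\cdot\nu\le2|\nabla g|^2$ on $\p\Omega$. Therefore
\begin{equation}\label{semi}
\Phi_k\le Cd_k|x|^2\quad\text{on the boundary.}
\end{equation}
Extend $\Phi_k$ below the graph by $\Phi_k(x_1,\gamma_k(x_1))$. Then $\Delta\Phi_k=m_k+\varrho_k$, where locally $|\varrho_k|(B_r(x))\le o(1)r$. So $\Phi_k$ differs from a subharmonic function by $o(1)$, locally uniformly.

We claim the following:
\begin{itemize}
\item[$(*)$] If the blow-ups about $y_k$ at some scale $r_k\gg d_k$, with $r_k\to0$, converge to $\theta'x_2^+$ near $0$, then those at scale $d_k$ satisfy $\Phi_k\le\theta'x_2^++o(1)$ locally uniformly.
\end{itemize}
Indeed, at scale $r_k$, subharmonicity gives $\Phi_k\le\theta'x_2^++o(1)$ on a fixed disc $\overline{B_\rho}$. With \eqref{semi}, $\Phi_k-\theta'x_2\le o(1)|x|^2$ on the boundary of $B_\rho\cap\{x_2>\gamma_k\}$. The harmonic function with boundary values $|x|^2$ in this set is at most $C|x|$. So $\Phi_k\le\theta'x_2+o(1)|x|$ in it, which gives $(*)$.

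Now let $r_k\to0$ slowly. By the choice of $x_0$, at scale $r_k$ the Hessians $D^2\Phi_k$ are locally bounded as measures and tend to $0$ off the axis, and $m_k$ tends to the axis with density $\theta$. So the blow-ups converge to $\theta x_2^+$. For $r_k$ slow enough, we also have $u_k(y_k+r_kn_k)\to u(x_0)$.

By $(*)$, the blow-ups at scale $d_k$ converge to a subharmonic $\Phi\le\theta x_2^+$ which vanishes for $x_2<0$. By \eqref{dom} and Lemma \ref{layer}(b), $p_k$ is locally bounded in $L^1$ up to the boundary. The proof of Lemma \ref{CZ}, applied to the extension, then bounds $\sqrt{a_k}\,\nabla u_k$ in $L^{7/4}$ up to the boundary. Since $\p_\nu u_k\to0$ in $L^2_{\rm loc}$ on the boundary, Lemma \ref{rigid} applies.

If $\theta=0$, all these limits vanish. A sequence of points of $K\cap\Omega$, or of boundary points with $\theta=1$, tending to $x_0$ would produce a nonzero limit by a diagonal argument. Hence $x_0\notin K$. From now on $\theta=1$ and, say, $u(x_0)>g(x_0)$.

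\step{Step 2. The values of $u_k$.}
Suppose that the limit $\Phi$ at scale $d_k$ has $e_2\notin\Sigma$, and let $z_k=y_k+d_kn_k$. We claim that, in the original variables, $u_k(z_k)\to g(x_0)$ if $\Phi(e_2)=0$, and $u_k(z_k)\to u(x_0)$ otherwise.

In the first case, $\Phi$ vanishes near $\{x_2\le1\}$. Locally in that region $\int m_k\to0$, so $\int|\nabla w_k^2|\to0$. Thus most vertical segments from the boundary to height $1$ avoid $Z_k$. On one of them, $\int|\nabla u_k|$ is bounded in the rescaled variables. So $u_k(z_k)-g(y_k)=O(\sqrt{d_k})$.

In the second case, no limit at a scale $\rho_k\in[d_k,r_k]$ has a crack in $\{x_2\ge1\}$. This is clear if $\rho_k/d_k$ is bounded. Otherwise, such a limit would vanish near $0$, and $(*)$ would give $\Phi=0$. By compactness and Proposition \ref{limit}(b), the oscillation of $u_k$ on $y_k+[\rho,2\rho]n_k$ is at most $\sqrt\rho$, for large $k$ and all $\rho\in[d_k,r_k]$. We sum over dyadic $\rho$.

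By Lemma \ref{rigid} and a diagonal argument, the limit configuration rescaled about points of $K\cap\Omega$ tending to $x_0$, by one tenth of their distance to $\p\Omega$, converges to $x_2^+$. By the claim, its jump tends to infinity. So Proposition \ref{reg} applies at these points.

\step{Step 3. The normal trace.}
Let $\beta$ increase from $0$ to $1$ on the middle third of $(g(x_0),u(x_0))$, and be constant elsewhere. For any sequence $z_k=y_k+d_kn_k$ as in Step 1, we claim that
\begin{equation}\label{whit}
\int_{B_{d_k/8}(z_k)}\beta'(u_k)v_k^2|\nabla u_k|^2\le o(1)\int_{B_{d_k/2}(z_k)}m_k .
\end{equation}
If the limit has no crack in $B_{1/4}(e_2)$, the left-hand side vanishes for large $k$, by Step 2. Otherwise, the last integral is at least $cd_k$, and the left-hand side is $o(d_k)$ by Step 2 and Propositions \ref{gap} and \ref{flat}.

We sum \eqref{whit} over a Whitney covering of $B_r(x_0)\cap\{\dist(\cdot,\p\Omega)>M\e\}$, with $M$ large. Lemma \ref{layer} takes care of the remaining layer and of the term in $\eta_\e$. We obtain
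$$\limsup_{\e\to0}\int_{\Omega\cap B_r(x_0)}\beta'(u_\e)\,a_\e|\nabla u_\e|^2=o(r).$$
Take coordinates with $x_0=0$ and inner normal $e_2$. Since $\beta(u_\e)=0$ on $\p\Omega$ near $0$, \eqref{band} gives $\int_\Omega\beta(u)\nabla u\cdot\nabla\varphi=o(r)$, uniformly over Lipschitz $\varphi$ supported in $\overline{Q_r}$ with $|\varphi|\le1$.

For small $r$, $\beta(u)=1$ in $Q_r\cap\{x_2>r/2\}$. Since $|Du|(Q_r\cap\Omega)=o(r)$, we also have $\beta(u)=1$ on the whole segment $\Omega\cap Q_r\cap\{x_1=t\}$, except for $t$ in a set $N$ of measure $o(r)$. Choose $\varphi=\varphi_1(x_1)\varphi_2(x_2)$, where $\varphi_2=1$ on $[-r/2,r/2]$, $\varphi_1'=0$ on $N$, and $\varphi_1=(1-|t|/r)^++o(1)$ uniformly. Then $\beta(u)\nabla\varphi=\nabla\varphi$ a.e.\ in $\Omega$, so $\int_{\p\Omega}\varphi\,\nabla u\cdot\nu=o(r)$. Hence $(\nabla u\cdot\nu)(x_0)=0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{local}}\label{sec:proof}

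We first note that outer variations control the elastic energy. Let $\varphi\in\mathcal C^1(\overline\Omega)$. Testing the first equation with $(u_\e-g)\varphi$, we get
\begin{equation}\label{defect}
\lim_{\e\to0}\int_\Omega\varphi\,a_\e|\nabla u_\e|^2=\int_\Omega\varphi|\nabla u|^2-\int_\Omega\nabla u\cdot\nabla\big((u-g)\varphi\big),
\end{equation}
and $(u-g)\varphi$ is admissible.

\begin{proof}[Proof of Theorem \ref{local}]
Since $u$ is harmonic outside $\Sigma$, we have $x_0\in\Sigma$. By Propositions \ref{limit}(d) and \ref{flat}, the blow-ups of $\Phi$ at $x_0$ converge to $(n\cdot x)^+$, with $n\perp L$. The oscillation of $u(x_0+r\,\cdot)$ tends to $0$ on compact subsets of each side of $L$. So we may take $n=\pm\nu_u(x_0)$ with $u(x_0+rn)-u(x_0-rn)\to|u^+(x_0)-u^-(x_0)|>0$. The rescaled jump is of order $r^{-1/2}$, and Proposition \ref{reg} applies for small $r$. By the Neumann condition, the last term of \eqref{defect} vanishes for $\varphi$ supported near $x_0$. This gives the strong convergence.
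\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\mu=\HH^1\res\Ju$ and $\Sigma=K\cap\Omega$. By Propositions \ref{limit} and \ref{boundary}, $\HH^1(K\setminus\Ju)=0$ and $u$ is harmonic in $\Omega\setminus K$. Let $R$ be the set of points of $J_u$ with an approximate tangent line, and let $S$ be the closure of $(K\cap\Omega)\setminus R$. By Theorem \ref{local}, $R$ is relatively open in $K$ and (i) holds. Proposition \ref{boundary} gives $\HH^1(S)=0$ and (ii).

For \eqref{outer} we use conjugate functions, a device familiar from the stability theory of Neumann problems (see \cite{DT}). By truncation and a partition of unity, we may assume that $\phi$ is bounded and supported in a small disc $B$, such that $\Omega\cap2B$ is simply connected. For (iii) we may also assume that $\overline B\cap S=\emptyset$.

Write $a_\e\nabla u_\e=\nabla^\perp\psi_\e$ in $\Omega\cap2B$. Up to constants, the functions $\psi_\e$ are bounded in $H^1$, and so are their traces on $\p\Omega$, by \eqref{bdry}. They solve $\dive(a_\e^{-1}\nabla\psi_\e)=0$, hence satisfy the maximum principle. By the Courant-Lebesgue lemma, they are equicontinuous on $\overline{\Omega\cap B}$. Thus $\nabla u=\nabla^\perp\psi$ with $\psi$ continuous on $\overline{\Omega\cap B}$.

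By (i), $\psi$ is locally constant on $R$, so it takes countably many values there. On $\p\Omega$, $\psi$ is absolutely continuous, and its derivative vanishes a.e.\ on $K$, by (ii). Hence the compact set $N=\psi(K\cap\overline B)$ is Lebesgue negligible if $\overline B\cap S=\emptyset$.

The same is true for every $B$ in case (v). Indeed, let $x$ be a point of finite upper density. Then $\D(x,\cdot)$ is bounded, by \eqref{camp2}. Lemma \ref{CZ}, used on a well chosen circle, and the maximum principle give $\osc_{B_r(x)}\psi\le C_x\sqrt r$. So $\psi$ maps an $\HH^{1/2}$-negligible set of such points to a negligible set.

Choose smooth $F_n$ with $0\le F_n'\le1$, $F_n'=0$ near $N$, and $F_n'\to1$ outside $N$. The fields $\nabla^\perp F_n(\psi)$ are divergence free, vanish near $K\cap\overline B$, and converge to $\nabla u$ in $L^2$. Outside $K$, the extension of $\phi$ by zero is locally $H^1$. Therefore $\int\nabla^\perp F_n(\psi)\cdot\nabla\phi=0$, and \eqref{outer} follows as $n\to\infty$. This proves (iii) and the first part of (v).

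Finally, \eqref{defect} gives (iv) when $\varphi$ vanishes near $S$. In case (v), we take $\varphi=1$ and use \eqref{cv} to get $AT_\e(u_\e,v_\e)\to MS(u)$.
\end{proof}

\begin{remark}
By (iv), the defect measures of \cite[Propositions 4.1 and 4.2]{BRR} are supported in $S$. In particular, they have no part which is absolutely continuous with respect to $\HH^1\res J_u$. The proof shows that \eqref{outer}, or the convergence of the whole energy, can fail only if a conjugate function $\psi$ maps part of the negligible set $S\cap\Omega$ onto a set of positive measure. We have not been able to decide whether this can happen.
\end{remark}

\end{document}
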